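# Adaptive Lower Bounds for Testing $k$-Monotonicity

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Boolean function on $\{0,1\}^d$ is *$k$-monotone* if, starting from the value $0$, it changes value at most $k$ times along every ascending chain. Canonne, Grigorescu, Guo, Kumar and Wimmer asked whether testing this property with two-sided error requires $d^{\Omega(k)}$ queries. The superpolynomial lower bounds published since then apply only to algorithms that fix their queries in advance. We prove lower bounds that hold for all algorithms.

1. For $k\le\sqrt d$, adaptive two-sided testers for $k$-monotonicity need $d^{\Omega(k)}$ queries at distance $\varepsilon=1/\mathrm{poly}(d)$. For $k=\sqrt d$ this matches the known upper bound, up to a logarithmic factor in the exponent.
2. For every constant $k\ge 1$, approximating the distance to $k$-monotonicity within a factor $d^{1/3-\kappa}$ takes $2^{\Omega(d^\kappa)}$ adaptive queries.

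The first proof embeds a hidden reachability problem in the hypercube and analyzes it as a Markov chain on a tree. The second uses random DNFs whose terms overlap in places that queries cannot see.

## 1 Introduction

A *violation to $k$-monotonicity* for $f:\{0,1\}^d\to\{0,1\}$ is a chain $x_1\prec\dots\prec x_{k+1}$ on which $f$ takes the values $1,0,1,0,\dots$. The function is *$k$-monotone* if it has no violation. For $k=1$ these are the monotone functions. For larger $k$ they describe circuits with few negations [Mar57, BCOST15].

Canonne, Grigorescu, Guo, Kumar and Wimmer [CGGKW17] introduced the problem of testing $k$-monotonicity. They gave a tester with $2^{O(\sqrt d\log d\log(1/\varepsilon))}$ queries for every $k$, and a lower bound of $\Omega(d/k^2)^{k/4}$ for one-sided non-adaptive testers. They asked whether $\mathrm{poly}(d^k)$ queries suffice, and whether a $d^{\Omega(k)}$ lower bound holds with two-sided error.

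One-sided non-adaptive testers are now known to need exponentially many queries, already for $k=2$ [GKW19]. The hard functions there are defined by one hidden set of coordinates, which an adaptive tester can learn. To our knowledge, the best published bound against general testers, apart from the trivial $\Omega(1/\varepsilon)$, is $\Omega(d^{1/2-c})$. It is inherited from monotonicity [CCCPS25] and does not grow with $k$.

### 1.1 Our results

#### 1.1.1 Testing $k$-monotonicity

Our main result gives the $d^{\Omega(k)}$ bound for inverse-polynomial $\varepsilon$, with no restriction on the tester.

**Theorem 1.1.** *Let $d$ be sufficiently large and $32\le k\le\sqrt d$. Any adaptive two-sided tester for $k$-monotonicity of functions $f:\{0,1\}^d\to\{0,1\}$, with $\varepsilon=d^{-50}$, must make at least $d^{k/16-2}$ queries.*

In particular, no tester makes $F(k)\cdot\mathrm{poly}(d/\varepsilon)$ queries, whatever the function $F$. For $k=\lfloor\sqrt d\rfloor$ the bound is $2^{\Omega(\sqrt d\log d)}$, while the tester of [CGGKW17] makes $2^{O(\sqrt d\log^2 d)}$ queries. In this regime, adaptivity and two-sided error together can save at most a logarithmic factor in the exponent.

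We have not optimized the constants. The value $50$ is not essential, as the next statement shows.

**Corollary 1.2.** *Let $\varepsilon\ge d^{-50}$ be sufficiently small and $48\le k\le\frac12\varepsilon^{-1/100}$. Any tester for $k$-monotonicity on $\{0,1\}^d$, or on $[n]^d$ with $n$ even, must make $(1/\varepsilon)^{\Omega(k)}$ queries.*

#### 1.1.2 Tolerant testing and distance approximation

The distance to monotonicity can be approximated within a factor $\tilde O(\sqrt d)$ with polynomially many queries, and non-adaptive algorithms cannot do much better [PRW22]. That paper asks whether adaptivity helps. We show that a polynomial loss is unavoidable.

**Theorem 1.3.** *There are constants $c,C>0$ such that the following holds for all sufficiently large $d$, all $d^{-1/6}\le\varepsilon\le1$ and all $t\ge1$. Any adaptive algorithm that distinguishes functions $Ct\varepsilon^{3/2}d^{-1/4}$-close to monotone from functions $c\varepsilon$-far from monotone must make at least $2^{t/2}/10$ queries. The same holds for $k$-monotonicity for every constant $k$, with $c$ depending on $k$.*

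Taking $\varepsilon=d^{-1/6}$ shows that a $d^{1/3-\kappa}$-approximation needs $2^{\Omega(d^\kappa)}$ queries. Taking $\varepsilon=1$ gives the same bound for distinguishing distance $d^{-1/4+\kappa}$ from constant distance.

| Problem | Algorithms | Lower bound | Source |
|---|---|---|---|
| Testing, constant $k$ | all | $\Omega(d^{1/2-c})$ | [CCCPS25, CGGKW17] |
| Testing, $2\le k=o(\sqrt d)$ | one-sided, non-adaptive | $2^{\Omega(\sqrt d/k)}$ | [GKW19] |
| Testing, $k\le\sqrt d$, $\varepsilon=d^{-50}$ | all | $d^{k/16-2}$ | Theorem 1.1 |
| $d^{1/2-\kappa}$-approximation, $k=1$ | non-adaptive | $2^{d^\kappa}$ | [PRW22] |
| Constant additive error, $k=1$ | non-adaptive | $2^{\Omega(d^{1/4})}$ | [CDLNS24] |
| $d^{1/3-\kappa}$-approximation, constant $k$ | all | $2^{\Omega(d^\kappa)}$ | Theorem 1.3 |

*Table 1: Lower bounds for $k$-monotonicity on $\{0,1\}^d$.*

### 1.2 Proofs overview and technical contribution

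**Hidden types.** We encode a layered graph in the hypercube, so that violations correspond to paths from a source to a sink. Each vertex has a hidden type in $\{0,\dots,T\}$, where $T\approx k/4$. Sources have type $T$ and sinks have type $0$. Along an edge the type usually stays the same, sometimes jumps up, and very rarely drops by one. A path from a source to a sink must take a rare edge at every step. In the $k$-monotone instances, the rare edges of the middle step are absent.

Rare edges alone would not hide this, since a walk that moves back and forth reaches the extreme types in polynomial time. The upward jumps are tuned to erase information faster than the rare edges transmit it. On a tree, each unit of distance from the extreme types then divides the information per query by $d$.

**Cycles.** The tester knows the geometry of the cube, so it can look for cycles and join regions that it explored separately. We remove all short cycles and keep a random subset of the remaining edges. A tester can then be simulated on the universal cover of the graph, where the analysis for trees applies.

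**Invisible overlaps.** For Theorem 1.3, the function shows only the lower half of each term of a random DNF. Its distance to monotonicity is governed by the volume of the union of the hidden upper halves. If the terms are independent, this volume is large. If they come in suitable clusters, the hidden halves overlap heavily and the volume is small. The visible halves within a cluster are so sparse that an algorithm never finds two of them.

### 1.3 Discussion and open problems

Theorem 1.1 shows that an exponent linear in $k$ is the best one can hope for. It does not settle the existence of a matching tester.

> *Is there an adaptive tester with $(d/\varepsilon)^{O(k)}$ queries, even for $k=2$?*

Our hard functions take the value $1$ on a sparse set, so the method needs a small $\varepsilon$. The following also remains open.

> *Does the $d^{\Omega(k)}$ bound hold against adaptive testers for constant $\varepsilon$?*

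Finally, the best ratio for approximating the distance to monotonicity with polynomially many queries lies between $d^{1/3-o(1)}$ and $\tilde O(\sqrt d)$.

### 1.4 Related work

The closest antecedent of Section 3 is the lower bound of Behnezhad, Roghani and Rubinstein [BRR23] for maximum matching. We take from them the idea of a hierarchy of hidden types, linked by rare edges and masked by edges that erase information, and the reduction to a game on trees. The ordered transition rule, its analysis, the simulation on a publicly known graph and the embedding in the cube are specific to this paper. The difficulty of finding paths in a percolated hypercube was studied in [ABOW08].

Section 5 builds on Talagrand's random DNFs [Tal96]. Combining them with a band of levels and a threshold on a few coordinates is due to Chen, De, Li, Nadimpalli and Servedio [CDLNS24], following [PRW22]. We add the clustering of terms, which hides the size of a union much as in lower bounds for support size [RRSS09]. Black [Bla24] gives nearly tight bounds for testing $k$-monotonicity from random samples.

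### 1.5 Organization of the paper

Section 2 fixes notation. Section 3 proves a lower bound for layered graphs, and Section 4 derives Theorem 1.1 and Corollary 1.2 from it. Section 5 proves Theorem 1.3 and can be read on its own.

## 2 Preliminaries

The distance between two functions is the fraction of points on which they differ. A *tester* accepts $k$-monotone functions and rejects functions $\varepsilon$-far from $k$-monotone, each with probability at least $2/3$. We write $|x|$ for the Hamming weight of $x$, and assume throughout that $d$ is large.

The *transcript* of an algorithm consists of its coins, queries and answers. For a signed measure $\mu$, let $\|\mu\|=\frac12\sum_\tau|\mu(\tau)|$. Thus $\|P-Q\|$ is the total variation distance.

**Definition 2.1.** An ordered pair $(\mu,\mu')$ of input distributions has *rate at most $r$* if, for every randomized algorithm, the transcripts under $\mu$ and $\mu'$ are at distance at most $r$ times the expected number of queries under $\mu$.

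**Lemma 2.2.** *If every pair $(\mu_i,\mu_i')$ has rate at most $r$, then so does $(\bigotimes_i\mu_i,\bigotimes_i\mu_i')$, where each query addresses one factor.*

*Proof.* Let $\mu=\bigotimes_i\mu_i$. The likelihood ratio of a transcript is $\prod_iL_i$, where $L_i$ is the likelihood ratio of the answers from factor $i$. The distance between the transcripts is therefore
$$\mathbb E_\mu\Big(1-\prod_iL_i\Big)^+\le\sum_i\mathbb E_\mu(1-L_i)^+ .$$
The $i$-th term is the distance between the transcripts when only $\mu_i$ is replaced by $\mu_i'$. An algorithm for factor $i$ can simulate the other factors itself. So this term is at most $r$ times the expected number of queries to factor $i$ under $\mu$. ∎

## 3 On layered graphs

Fix an even integer $T$ with $2\le T\le\sqrt d/3$, and set
$$\rho=\beta=p=1/d,\qquad\sigma=d^{-5}.$$
A *layered graph* has vertex layers $0,\dots,T$, and each edge joins two consecutive layers.

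### 3.1 Two experiments

**Types.** The types are $0,\dots,T$. Let $\pi_i$ be the distribution on types with cumulative distribution function
$$F_i(s)=\phi_i\Big(\frac{s+1}{T+1}\Big),\qquad\text{where }\ \phi_i(y)=\frac{(1-\rho)^iy}{1-y+(1-\rho)^iy}.$$
For $i\le T$ we have $\phi_i'\ge(1-\rho)^i\ge1/2$ on $[0,1]$. Hence
$$\pi_i(s)\ge\frac1{2(T+1)}\ge d^{-1/2}.\tag{1}$$
The odds $F_i/(1-F_i)$ are multiplied by $1-\rho$ from one layer to the next. Equivalently,
$$F_i(s)-F_{i+1}(s)=\rho F_i(s)\,(1-F_{i+1}(s)).\tag{2}$$

For $0\le i<T$, define a distribution on pairs of types by
$$J_i^0(s,u)=\begin{cases}\rho\,\pi_i(s)\pi_{i+1}(u)&\text{if }s<u,\\ \pi_i(s)\big(1-\rho(1-F_{i+1}(s))\big)&\text{if }s=u,\\ 0&\text{if }s>u.\end{cases}$$
Its first marginal is $\pi_i$. Its second marginal is $\pi_{i+1}$, because by (2) the probability that $u\le r$ is $F_i(r)-\rho F_i(r)(1-F_{i+1}(r))=F_{i+1}(r)$.

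Now let $r=T-i$. Obtain $J_i^1$ from $J_i^0$ by moving mass $\sigma$ from $(r,r)$ to $(r,r-1)$, and mass $\sigma$ from $(r-1,r-1)$ to $(r-1,r)$. We call this the *swap* of types $r$ and $r-1$. It is possible by (1), and it preserves both marginals.

**The experiments.** In the *open* experiment, $J_i=J_i^1$ for every $i$. The *blocked* experiment is the same except that $J_{T/2}=J^0_{T/2}$. Given a layered graph, both proceed as follows.

1. Each vertex in layer $i$ independently receives a type drawn from $\pi_i$.
2. Each edge is independently *active* with probability $p$.
3. Each active edge from type $s$ in layer $i$ to type $u$ in layer $i+1$ is independently *marked* with probability
$$W_i(s,u)=\frac{\beta J_i(s,u)}{\pi_i(s)\pi_{i+1}(u)}.$$
By (1), this is at most $d^{-1/2}$.
4. The vertices of type $T$ in layer $0$, and those of type $0$ in layer $T$, are *flagged*.

An algorithm knows the graph. A query to a vertex reveals whether it is flagged. A query to an edge reveals whether it is active and whether it is marked.

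**Fact 3.1.** *In the blocked experiment, no path of $T$ marked edges joins a flagged vertex in layer $0$ to a flagged vertex in layer $T$.*

Indeed, the type drops by at most one along a marked edge, and it cannot drop at step $T/2$.

**Proposition 3.2.** *Let $H$ be a layered graph with no cycle of length at most $4T$. The acceptance probabilities of a $q$-query algorithm in the two experiments on $H$ differ by at most*
$$4q^3d^{-T}+2Tq^2d^{\,1-T/2}.$$

We first prove a version for forests, and then reduce to it.

### 3.2 Forests

Consider a finite rooted layered forest in which all edges are active. Take an edge whose parent endpoint has type $s$. The child may lie in the layer above or in the layer below. Write $\pi'$ for the type distribution of the child's layer. Write $K(s,\cdot)$ for the law of the child's type under the relevant $J_i$, given that the parent's type is $s$.

The probability that the edge is marked and the child has type $u$ is $\beta K(s,u)$. So the edge is marked with probability $\beta$, whatever $s$ is. It follows that, in both experiments, the marks are independent Bernoulli$(\beta)$ variables, independent of the types of the roots. Given the marks, the types form a Markov chain running away from the roots. Its kernel is $K$ on marked edges, and on unmarked edges it is
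$$\bar K(s,u)=\frac{\pi'(u)-\beta K(s,u)}{1-\beta}.$$
We fix the marks and reveal them for free. Only queries to flags remain.

Let $K^0$ be the kernel without the swap. If the child lies in the layer above, then
$$K^0(s,u)=\rho\pi'(u)\ \text{ for }u>s,\qquad K^0(s,u)=0\ \text{ for }u<s,\qquad K^0(s,s)\ge1-\rho.$$
If the child lies in the layer below, the same holds with the order of the types reversed. In either case,
$$K(s,\cdot)=K^0(s,\cdot)+\eta_s(\delta_{\bar s}-\delta_s),\qquad 0\le\eta_s\le d^{-4}.\tag{3}$$
Here $\delta_s$ is a point mass. The coefficient $\eta_s$ vanishes unless the swap is present and involves $s$, in which case $\bar s=s\pm1$ is the other swapped type.

Let $I_j=\{j,\dots,T-j\}$. The next lemma is the core of the argument.

**Lemma 3.3.** *Take a finite rooted tree in which each edge carries a kernel $K$ or $\bar K$, with or without the swap. Let $\mu_s$ be the law of the flags when the root has type $s$. For $s,s'\in I_j$, the pair $(\mu_s,\mu_{s'})$ has rate at most $d^{-j}$.*

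*Proof.* For $j=0$, the distance between the transcripts is at most the probability that the algorithm makes a query, so the claim holds. For $j\ge1$ we use induction on the size of the tree, for all $j$ at once.

Let $s\ne s'$ be in $I_j$. The root is unflagged under both types. Given the type of the root, the subtrees of its children are independent. By Lemma 2.2, it suffices to treat one child.

Fix an algorithm that queries this child's subtree. Let $Q_u$ be the law of its transcript, and $c_u$ its expected number of queries, when the child has type $u$. By induction, for every $l\ge 0$,
$$\|Q_u-Q_{u'}\|\le d^{-l}\min(c_u,c_{u'})\qquad\text{for all }u,u'\in I_l.\tag{4}$$
For a marked edge, we must show that
$$\Big\|\sum_u\big(K(s,u)-K(s',u)\big)Q_u\Big\|\le d^{-j}\sum_uK(s,u)\,c_u.\tag{5}$$

*The kernel without the swap.* We claim that
$$\Big\|\sum_u\big(K^0(s,u)-K^0(s',u)\big)Q_u\Big\|\le d^{-j}\Big(\sum_uK^0(s,u)\,c_u-d^{-2}c_s\Big).\tag{6}$$
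By symmetry, assume that the child lies in the layer above. All types between $s$ and $s'$ belong to $I_j$.

If $s'<s$, then
$$K^0(s,\cdot)-K^0(s',\cdot)=\sum_{s'\le u<s}K^0(s',u)\,(\delta_s-\delta_u).$$
The coefficients sum to $K^0(s,s)-\rho\pi'(s)$. By (4), the left side of (6) is at most $d^{-j}(K^0(s,s)-\rho\pi'(s))\,c_s$.

If $s'>s$, then
$$K^0(s,\cdot)-K^0(s',\cdot)=\sum_{s\le u<s'}K^0(s,u)\,(\delta_u-\delta_{s'}).$$
Apply (4) to each term. For $u>s$, bound the minimum by $c_u$. For $u=s$, use
$$K^0(s,s)\min(c_s,c_{s'})\le\big(K^0(s,s)-\rho\pi'(s')\big)c_s+K^0(s,s')\,c_{s'},$$
which holds because $K^0(s,s')=\rho\pi'(s')\le K^0(s,s)$.

In both cases (6) follows, since every value of $\rho\pi'$ is at least $d^{-2}$.

*The swap.* The types $\bar s$ and $\bar s'$, when defined, lie in $I_{j-1}$. By (4) and the triangle inequality through $Q_s$,
$$\eta_s\|Q_{\bar s}-Q_s\|+\eta_{s'}\|Q_{\bar s'}-Q_{s'}\|\le3d^{-4}\cdot d^{\,1-j}c_s.$$
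Also, (3) gives $\sum_uK(s,u)c_u\ge\sum_uK^0(s,u)c_u-d^{-4}c_s$. Since $3d^{-3}+d^{-4}\le d^{-2}$, these two bounds and (6) prove (5).

*Unmarked edges.* We have
$$\bar K(s,\cdot)-\bar K(s',\cdot)=-\tfrac\beta{1-\beta}\big(K(s,\cdot)-K(s',\cdot)\big).$$
By (1), we also have $\frac\beta{1-\beta}K(s,u)\le\bar K(s,u)$. Multiplying (5) by $\beta/(1-\beta)$ therefore gives the same inequality for $\bar K$. ∎

**Lemma 3.4.** *On a finite rooted layered forest of depth at most $h$ with all edges active, the acceptance probabilities of a $q$-query algorithm in the two experiments differ by at most $hq\,d^{\,1-T/2}$.*

*Proof.* Fix the marks. In hybrid $l$, edges whose child has depth at most $l$ use the open kernels, and the other edges use the blocked kernels. Hybrids $0$ and $h$ are the two experiments.

To compare hybrids $l-1$ and $l$, condition on the types at depth less than $l$, which have the same law in both. The subtrees rooted at depth $l$ are then independent. The law of such a subtree changes only if its parent edge joins layers $T/2$ and $T/2+1$, and its parent has a type $s\in\{T/2-1,T/2\}$. In that case, the law of the type of its root changes by a multiple of $\delta_{\bar s}-\delta_s$. The coefficient has absolute value at most $d^{-4}$.

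Both $s$ and $\bar s$ lie in $I_{T/2-1}$. So by Lemma 3.3, an algorithm that queries this subtree has transcripts at distance at most $d^{-4}d^{\,1-T/2}c_s$, where $c_s$ is its expected cost when the subtree's root has type $s$. That root has type $s$ with probability at least $1/d$, whether or not the edge is marked. Hence the two laws of the subtree have rate at most $d^{\,1-T/2}$.

By Lemma 2.2, consecutive hybrids give transcripts at distance at most $q\,d^{\,1-T/2}$. Summing over $l$ completes the proof. ∎

### 3.3 Graphs without short cycles: proof of Proposition 3.2

Fix a deterministic algorithm that never repeats a query. Before a query is answered, the queried vertex, or each endpoint of the queried edge in turn, becomes *touched*. At most $2q$ vertices are touched.

Call a run *bad* if, just before some new vertex is touched, two touched vertices are joined by a path of length between $T$ and $2T$ whose edges are all active and not yet queried. Two vertices of $H$ are joined by at most one path of length at most $2T$. Given the answers so far, the unqueried edges are independently active with probability $p$. A union bound over $2q$ moments and $2q^2$ pairs shows that, in either experiment,
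$$\Pr[\text{bad}]\le4q^3d^{-T}.$$

Now fix the set of active edges. For each vertex $v$, let $\mathcal T_v$ be the tree of non-backtracking walks from $v$ along active edges. Each node projects to the last vertex of its walk, and inherits that vertex's layer. A walk along active edges lifts uniquely once a lift of its first vertex is chosen. Inserting or deleting a backtracking step does not change where the lift ends.

We simulate the algorithm using the experiment on the disjoint union of the trees $\mathcal T_v$, stopping if the run becomes bad. Each touched vertex $v$ is assigned a node $\tilde v$ that projects to it. We maintain the following invariant.

> (∗) If touched vertices $v,w$ are joined by an active path of length less than $T$, then the lift of this path from $\tilde v$ ends at $\tilde w$.

Suppose that a new vertex $x$ is touched. If some touched vertex $v$ has an active path of length less than $T$ to $x$, lift this path from $\tilde v$ to define $\tilde x$. Otherwise, let $\tilde x$ be the root of $\mathcal T_x$.

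To check (∗) in the first case, let $w$ be any previously touched vertex with an active path of length less than $T$ to $x$. Remove the backtracking steps from the walk $v\to x\to w$. Since $H$ has no short cycles, what remains is a path $\gamma$ of length less than $2T$.

Cut $\gamma$ at the previously touched vertices. In a piece with two or more edges, every edge has an untouched endpoint and so is unqueried. The run is not bad, so every piece has length less than $T$. By (∗), each piece lifts consistently, and so $\gamma$ lifts to a path from $\tilde v$ to $\tilde w$. Therefore the path from $x$ to $w$ lifts to a path from $\tilde x$ to $\tilde w$, as required.

Answer a query to a vertex $v$ with the flag of $\tilde v$. If $\{v,w\}$ is an active edge, then $\{\tilde v,\tilde w\}$ is an edge by (∗), and we answer with its mark. Queries to inactive edges are answered directly.

Distinct touched vertices have distinct lifts, so their types are independent, just as in $H$. Hence the simulated answers have exactly the right distribution until the run stops. All lifts have depth at most $2qT$, so we may truncate the trees at that depth. Lemma 3.4 with $h=2qT$, together with the bound on bad runs, proves the proposition. ∎

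## 4 On the Boolean hypercube

### 4.1 The construction

Keep the parameters of Section 3, and let $b=30$ and $\delta=d^{-48}$. For $0\le i\le T$, let $L_i$ be the set of points of weight $\lfloor d/2\rfloor+2bi$. These weights are within $O(\sqrt d)$ of $d/2$, so $|L_i|=\Omega(2^d/\sqrt d)$.

Form $V_i\subseteq L_i$ by including each point independently with probability $\delta$. Let $G$ be the layered graph that joins $v\in V_i$ to $w\in V_{i+1}$ whenever $v\prec w$. The *midpoint* of this edge is obtained from $v$ by turning on the first $b$ of the $2b$ coordinates where $v$ and $w$ differ.

An edge is *clean* if its endpoints are the only points of $V_i\cup V_{i+1}$ comparable to its midpoint. Let $H$ consist of the clean edges that lie on no cycle of $G$ of length at most $4T$.

Run one of the two experiments on $G$, and hence on $H$. Define $f(x)=1$ exactly when one of the following holds:

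- $x\in V_i$ for some $0<i<T$;
- $x$ is a flagged vertex;
- $x$ is the midpoint of a marked edge of $H$.

The graph $H$ does not depend on the experiment, and distinct clean edges have distinct midpoints. So, given $H$, each query to $f$ can be answered with at most one query to the experiment on $H$.

Theorem 1.1 follows from Proposition 3.2 and the next two claims.

**Claim 4.1.** *In the blocked experiment, $f$ is $4T$-monotone.*

**Claim 4.2.** *In the open experiment, with probability $1-o(1)$, there is a distribution on violations to $4T$-monotonicity for $f$ under which each point belongs to the violation with probability $O(d^{49}2^{-d})$.*

*Proof of Theorem 1.1.* Write $k=4T+r$ with $T$ even and $0\le r\le7$, and let $d'=d-r$. Then $T\le\sqrt{d'}/3$. Construct $f$ on $\{0,1\}^{d'}$. For $y\in\{0,1\}^r$, define
$$F(x,y)=\begin{cases}f(x)&\text{if }y=0^r,\\ 1&\text{if }y\neq0^r\text{ and }|y|\text{ is even},\\ 0&\text{if }|y|\text{ is odd}.\end{cases}$$
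A chain on which $F$ alternates contains at most $r$ points with $y\ne0^r$. By Claim 4.1, $F$ is therefore $k$-monotone in the blocked experiment.

In the open experiment, take a violation from Claim 4.2 and place it in the subcube $y=0^r$. It ends at a point $v$ with $f(v)=1$. Appending the points $(v,1^j0^{r-j})$ for $j=1,\dots,r$ gives a violation to $k$-monotonicity for $F$. Each point still belongs to it with probability $O(d^{49}2^{-d})$.

Every $k$-monotone function disagrees with $F$ somewhere on every violation. Hence it disagrees with $F$ on $\Omega(2^dd^{-49})$ points. So $F$ is $d^{-50}$-far from $k$-monotone with probability $1-o(1)$.

A tester thus distinguishes the two experiments with advantage $1/3-o(1)$. By Proposition 3.2, the advantage is $o(1)$ when $q\le(d')^{T/4-1}$. Finally, $T/4-1\ge(k-23)/16$ and $k\le\sqrt d$, so $(d')^{T/4-1}\ge d^{k/16-2}$. ∎

*Proof of Corollary 1.2.* Apply Theorem 1.1 in dimension $m=\lfloor\varepsilon^{-1/50}\rfloor\le d$, and add $d-m$ dummy coordinates. This preserves $k$-monotonicity. It cannot decrease the distance, because restrictions of $k$-monotone functions are $k$-monotone.

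On $[n]^d$, compose with the map that records which coordinates exceed $n/2$. This also preserves $k$-monotonicity. Choosing one random low value and one random high value in each coordinate restricts the new function to a copy of the old one. Averaging over these choices shows that the distance does not decrease. ∎

### 4.2 Proofs of the claims

*Proof of Claim 4.1.* The ones of $f$ lie on $2T+1$ levels of the cube. A violation to $4T$-monotonicity contains $2T+1$ ones, so it has one on each of these levels. They form a chain
$$v_0\prec z_0\prec v_1\prec\dots\prec z_{T-1}\prec v_T.$$
Here $v_i\in V_i$, the vertices $v_0$ and $v_T$ are flagged, and $z_i$ is the midpoint of a marked edge of $H$. That edge is clean, so it is $\{v_i,v_{i+1}\}$. This contradicts Fact 3.1. ∎

For Claim 4.2, we first show that $H$ keeps almost all edges of $G$.

**Claim 4.3.** *Fix $v\in L_i$ and $w\in L_{i+1}$ with $v\prec w$. Given that $v\in V_i$ and $w\in V_{i+1}$, the edge $\{v,w\}$ is missing from $H$ with probability $O(d^{-6})$.*

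*Proof.* The edge fails to be clean with probability at most $2d^b\delta=2d^{-18}$.

A cycle of length $\ell\ge4$ through the edge is described by a sequence of $2b\ell$ coordinate flips, of which the first $2b$ are fixed and distinct. Each coordinate is flipped an even number of times, so the flips can be matched into pairs with equal coordinates. There are at most $(2b\ell)^{b\ell}$ matchings. Each leaves $b(\ell-2)$ pairs whose coordinate is free.

The other $\ell-2$ vertices of the cycle are all present with probability $\delta^{\ell-2}$. For $\ell\le4T\le2\sqrt d$, the expected number of such cycles is therefore at most
$$(2b\ell)^{b\ell}\,(d^b\delta)^{\ell-2}=(2b\ell)^{2b}\big((2b\ell)^bd^{-18}\big)^{\ell-2}\le\big(O(d^{-3})\big)^{\ell-2}.$$
The sum over $\ell\ge4$ is $O(d^{-6})$. ∎

*Proof of Claim 4.2.* Call a vertex of $V_i$ *live* if its type is $T-i$. Call an edge of $G$ *special* if it is marked and both its endpoints are live. Let $N_i$ be the number of live vertices in layer $i$, and $m_i$ the number of special edges between layers $i$ and $i+1$.

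By (1), $\mathbb E N_i=\Omega(2^dd^{-49})$. The number of special edges going up from a given live vertex in layer $i$ is binomial, with mean
$$\Theta(d^{2b})\cdot\delta\cdot\frac{p\beta\sigma}{\pi_i(T-i)}=\Omega(d^5).$$
The same holds for special edges going down. By Chernoff and union bounds, with probability $1-o(1)$ all these degrees and all the $N_i$ are within a factor $1\pm1/d$ of their means. In particular, $m_i\ge\mathbb E m_i/2$.

The types and marks are drawn independently of which other points belong to the sets $V_i$. So by Claim 4.3 and Markov's inequality, with probability $1-o(1)$, at most $d^{-4}\,\mathbb E m_i$ special edges between layers $i$ and $i+1$ are missing from $H$, for every $i$. Assume that all these events hold.

Start at a uniformly random live vertex of layer $0$, and repeatedly follow a uniformly random special edge upward. Let $\theta=(1+1/d)/(1-1/d)$. Suppose that every vertex in layer $i$ is visited with probability at most $\gamma/N_i$. Since the degrees are nearly equal, every special edge leaving that layer is used with probability at most $\theta\gamma/m_i$. Every vertex in layer $i+1$ is then visited with probability at most $\theta^2\gamma/N_{i+1}$.

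As $\theta^{2T}\le2$, these probabilities never exceed $2/N_i$ for vertices and $2/m_i$ for edges. The walk therefore stays in $H$ with probability at least $1-4Td^{-4}\ge1/2$. Condition on this event.

The vertices and midpoints of the walk form a chain of $2T+1$ ones of $f$. Insert a point strictly between each two consecutive ones. The inserted points have value $0$, so we obtain a violation.

Each point of the cube can occur in this violation only if the walk visits one particular vertex. Indeed, suppose that $v\preceq x\preceq z$, where $z$ is the midpoint of a clean edge with lower endpoint $v\in V_i$. Then $v$ is the only point of $V_i$ below $x$. The case of points between a midpoint and an upper endpoint is symmetric. So each point occurs with probability at most $4/\min_iN_i=O(d^{49}2^{-d})$. ∎

## 5 On tolerant testing

We now prove Theorem 1.3. It suffices to treat $k=1$, by the reduction in [CGGKW17, Section 3.2.2]. For each constant $k$, it provides a fixed function $h$ with two properties: $g(x)\oplus h(y)$ is $k$-monotone when $g$ is monotone, and it is $\Omega(\varepsilon/k)$-far from $k$-monotone when $g$ is $\varepsilon$-far from monotone. The map $g\mapsto g\oplus h$ preserves distances between functions, so it also preserves closeness. Using a dummy coordinate if necessary, assume that $d$ is even.

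### 5.1 The construction

Choose an even integer $a\in[\sqrt d,d^{2/3}]$ with $a=\Theta(\sqrt d/\varepsilon)$, and let $w=\lfloor d/a\rfloor\ge\sqrt a/2$. The *band* is
$$B=\{x: d/2\le|x|\le d/2+w\}.$$
It has size $|B|=\Theta(\varepsilon2^d)$.

A *cell* is an ordered pair $(U,A)$ of disjoint subsets of $[d]$, each of size $a$. Its *support* is $U\cup A$. The cell *covers* $x$ if $x_j=1$ for all $j\in U$. It *shows* at $x$ if it covers $x$ and $|x_A|\le a/2$.

A multiset of cells defines a function $f$, equal to $0$ below the band and to $1$ above it. For $x\in B$, set $f(x)=1$ exactly when some cell shows at $x$. Let
$$N=\binom da\Big/\binom{d/2+w}a,\qquad M=2^{-t}\binom{2a}a\Big/\binom{3a/2}a .$$
We use two distributions.

- $\mathcal D_{\rm far}$: draw $\mathrm{Poisson}(N)$ independent uniformly random cells.
- $\mathcal D_{\rm close}$: draw $\mathrm{Poisson}(N/M)$ independent uniformly random sets $S$ of size $2a$. For each, draw a *cluster* of $\mathrm{Poisson}(M)$ independent uniformly random cells with support $S$.

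Each cell has the same expected multiplicity under both distributions. For $x\in B$, let $e_x(r)$ be the expected number of cells that cover $x$ and have $|x_A|=r$. Since $aw\le d$,
$$\Omega(1)\le\sum_re_x(r)=\binom{|x|}a\Big/\binom{d/2+w}a\le1.\tag{7}$$

Given that a random cell covers $x$, the weight $|x_A|$ is hypergeometric with variance $\Theta(a)$. Its mean is $a(|x|-a)/(d-a)$, which is $a/2\pm O(\sqrt a)$ because $a\le d^{2/3}$. Stirling's formula gives
$$e_x(r)=O(a^{-1/2})\ \text{ for all }r,\qquad e_x(r)=\Omega(a^{-1/2})\ \text{ for }|r-a/2|\le\sqrt a.\tag{8}$$

Now fix a cluster with support $S$, and a point $x$ with $|x_S|=a+r$, where $r\ge0$. Every cell of the cluster that covers $x$ has $|x_A|=r$. The expected number of such cells is
$$m(r)=M\binom{a+r}a\Big/\binom{2a}a.$$
It satisfies
$$m(a/2)=2^{-t},\qquad \frac{m(r+1)}{m(r)}=\frac{a+r+1}{r+1}\ge2\quad\text{for }r<a.\tag{9}$$
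In particular, at any point, the expected number of cells of a given cluster that show is at most $2^{-t}$.

Theorem 1.3 follows from the three claims below. For $q\le2^{t/2}/10$, the last one bounds the advantage by $0.03$, whereas the first two show that a correct algorithm has advantage at least $0.3$.

**Claim 5.1.** *With probability at least $0.99$, $f\sim\mathcal D_{\rm close}$ is $O(t\varepsilon^{3/2}d^{-1/4})$-close to monotone.*

**Claim 5.2.** *With probability $1-o(1)$, $f\sim\mathcal D_{\rm far}$ is $\Omega(\varepsilon)$-far from monotone.*

**Claim 5.3.** *The transcripts of any $q$-query algorithm under $\mathcal D_{\rm close}$ and $\mathcal D_{\rm far}$ are at distance at most $3q^22^{-t}$.*

### 5.2 Proofs of the claims

*Proof of Claim 5.1.* Let $g$ agree with $f$ outside the band. For $x\in B$, set $g(x)=1$ exactly when some cell covers $x$. Then $g$ is monotone.

If $g(x)\ne f(x)$, then some cluster with $|x_S|>3a/2$ contains a cell that covers $x$. The expected number of clusters with $|x_S|=a+r$ is $e_x(r)/m(r)$. Each contains a covering cell with probability at most $\min(1,m(r))$. By (8) and (9),
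$$\Pr[g(x)\ne f(x)]\le\sum_{r>a/2}e_x(r)\min\big(1,2^{\,t-(r-a/2)}\big)=O(t/\sqrt a).$$
The expected distance between $f$ and $g$ is thus $O(\varepsilon t/\sqrt a)=O(t\varepsilon^{3/2}d^{-1/4})$. Apply Markov's inequality. ∎

*Proof of Claim 5.2.* Let $(U,A)$ be a drawn cell. Let $x$ be a point that it covers, with $d/2\le|x|\le d/2+w/2$ and $|x_A|=a/2-i$ for some $1\le i\le\sqrt a/8$. Fix a symmetric chain decomposition of $\{0,1\}^A$. Obtain $y$ from $x$ by replacing $x_A$ with the point of weight $a/2+i$ on the same chain. Then $x\prec y$ and $y\in B$.

Call the pair $(x,y)$ *good* if no other drawn cell covers $y$. In that case $f(x)=1$ and $f(y)=0$. Good pairs are disjoint: each of their points is covered by a unique cell, which determines the other point.

Given one cell of a Poisson process, the remaining cells have the original distribution. So by (7), each pair is good with probability at least $1/e$. By (8), the expected number of good pairs is $\Omega(|B|)$. Let $\Phi$ be the least number of values of $f$ that must change to make it monotone. Then $\mathbb E\Phi=\Omega(|B|)$.

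Every cell covers the same number of points of $B$, and by (7) this number is at most $|B|/N$. Adding one cell therefore changes $\Phi$ by at most $|B|/N$. The Poincaré inequality for Poisson processes [LP17] states that if adding a point changes a functional by at most $\Delta$, and the expected number of points is $N$, then its variance is at most $N\Delta^2$. Hence $\mathrm{Var}\,\Phi\le|B|^2/N$. Since $N\ge1.5^a$, Chebyshev's inequality completes the proof. ∎

*Proof of Claim 5.3.* Queries outside the band carry no information. We strengthen the oracle so that a query $x\in B$ reveals all drawn cells that show at $x$. We couple the two runs one query at a time. The coupling fails if the answers differ, or if two revealed cells belong to the same cluster.

Suppose that it has not failed and that $n$ cells have been revealed. Let $\mathcal R$ be the set of all possible cells that show at an earlier query. Let $\mathcal N$ be the set of possible cells outside $\mathcal R$ that show at the next query.

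Under $\mathcal D_{\rm far}$, the newly revealed cells form a Poisson process on $\mathcal N$. Write $\Lambda$ for its intensity. By (7), $\Lambda(\mathcal N)\le1$.

For a set $\mathcal X$ of possible cells, let $\nu_S(\mathcal X)$ be the expected number of cells in $\mathcal X$ from a cluster with support $S$. By (9), $\nu_S(\mathcal N)\le2^{-t}$ and $\nu_S(\mathcal R\cup\mathcal N)\le q2^{-t}$.

Under $\mathcal D_{\rm close}$, the cells outside $\mathcal R$ are independent of the history, given the supports of the clusters. The supports of the clusters not yet seen form the original Poisson process, thinned by the factor $e^{-\nu_S(\mathcal R)}$. The new cells come from three sources.

1. *Clusters already seen.* They contribute a cell with probability at most $n2^{-t}$.
2. *Unseen clusters with at least two cells in $\mathcal N$.* Their expected number is at most $\frac NM\,\mathbb E_S[\nu_S(\mathcal N)^2]\le2^{-t}\Lambda(\mathcal N)\le2^{-t}$.
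3. *Unseen clusters with exactly one cell in $\mathcal N$.* These cells form a Poisson process. Its intensity at a cell with support $S$ is $\Lambda$ times $e^{-\nu_S(\mathcal R\cup\mathcal N)}$, and this factor is at least $1-q2^{-t}$. So it can be coupled to agree with the process of intensity $\Lambda$, except with probability $q2^{-t}$.

The coupling thus fails at this query with probability at most $(n+q+1)2^{-t}$. Under $\mathcal D_{\rm far}$, the expected number of revealed cells is at most $q$. Summing over the queries bounds the probability of failure by $q(2q+1)2^{-t}\le3q^22^{-t}$. ∎
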